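\documentclass[11pt,paper=a4,oneside]{scrartcl}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mt}{\underline{\hspace{0.5em}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ord}{ord}
\setlist[enumerate,1]{label=(\alph*)}

\title{The polynomial composition property in every dimension and for every local rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

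\begin{document}
\maketitle

\begin{abstract}
The iterates of the map $\chi$ from SHA-3 are sums of functions which compose like polynomials. For families built from a landscape with one special index, this polynomial composition property is known to be equivalent to quasi-conservedness on $\F_2^\Z$, and on $\F_2^n$ when $n$ is large.

We remove the condition on $n$. Over every abelian group, the property holds exactly when the landscape is quasi-conserved and one explicit obstruction is absent. The obstruction does occur. We then remove the assumption on the shape of the family, and classify all one-sided landscapes whose iterates compose like polynomials in any way. New examples with several special indices appear.

Finally, we treat arbitrary functions. If each coordinate depends nonlinearly on at most $d$ linear forms, then the identities of degree at most $d+\lceil\log_2d\rceil+4$ imply all others, while those of degree less than $d$ do not. In particular, the property is decidable for every binary cellular automaton.
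\end{abstract}

\section{Introduction}

Many symmetric primitives obtain their nonlinearity from a map $\F_2^n\to\F_2^n$ which applies one Boolean rule at every position. The standard example is Daemen's map \cite{daemen}
\[
 \chi(x)_i=x_i+(1+x_{i+1})x_{i+2},
\]
which is part of SHA-3 and \textsc{Ascon}. It flips a bit exactly when the bit is followed by the pattern $01$. Such a pattern is called a landscape.

Kriepke and Kyureghyan \cite{kk1,kk2} discovered that the iterates of $\chi$ lie in the span of functions $\gamma_0=\id,\gamma_1,\gamma_2,\ldots$ with
\begin{equation}\label{eq:pcp}
 \gamma_j\circ\Big(\sum_{i=0}^s\alpha_i\gamma_i\Big)=\sum_{i=0}^s\alpha_i\gamma_{i+j}
 \qquad\text{for all } j,s\ge0 \text{ and } \alpha_i\in\F_2 \text{ with } \alpha_0=1 .
\end{equation}
This is the \emph{polynomial composition property}. It turns questions about bijectivity, inverses and orders into questions about polynomials. The construction was extended to the landscapes $*0\ldots01$ in \cite{lyu1} and to bifix-free strings in \cite{zhao}.

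The two most general results so far concern a family attached to a landscape $c=a_{-k}\ldots a_m$ and one index $q$ of its support. The main theorem of Kriepke \cite{kriepke} says that this family satisfies \eqref{eq:pcp} on $\F_2^\Z$ if and only if $(c,q)$ is quasi-conserved. Lyu, Zheng, Yuan and Hu \cite{lyu2} prove the same equivalence on $\F_2^n$ for $n>\max\{2m+k,2k+m\}$. Three restrictions remain: the dimension is large, the form of the family is prescribed, and the local rule is a single landscape. We address them in this order.

First, Theorem~\ref{thm:all} characterizes \eqref{eq:pcp} for this family on $\F_2^G$ for every abelian group $G$, and so in every dimension. Quasi-conservedness is always necessary. It is sufficient unless the support contains a certain coset of $\langle q\rangle$, which we call a trap. Both earlier theorems follow at once. Traps exist for every even $n\ge6$, which corrects a remark in \cite{kriepke} that sufficiency holds for all $n$.

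Second, Theorem~\ref{thm:right} determines all one-sided landscapes which occur as $\gamma_1$ in \emph{some} family satisfying \eqref{eq:pcp} on $\F_2^\Z$. They are described by three forbidden configurations, and they form a strictly larger class than the quasi-conserved ones. For instance, two landscapes in Daemen's table are listed in \cite{kriepke} as neither conserved nor quasi-conserved. One of them has the property and the other does not.

Third, Theorem~\ref{thm:finite} applies to all functions. It reduces the infinitely many identities \eqref{eq:pcp} to those with $j=1$ and $s\le d+\lceil\log_2d\rceil+4$, where $d$ is the number of variables of the local rule. When $d$ counts linear forms, the bound is optimal up to the logarithmic term. There is also a bound in terms of the algebraic degree alone: a quadratic map $f$ has the property if and only if it commutes with $\id+f+f^2$ and $\id+f+f^3$. For two-sided landscapes without a prescribed family we obtain only this finite test, and no list of forbidden configurations.

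The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and shows that a family with the property is determined by $\gamma_1$. In Section~\ref{sec:main} we introduce traps and forks and state the three theorems. They are proved in Sections~\ref{sec:all}, \ref{sec:right} and~\ref{sec:finite}.

\section{Preliminaries on landscapes and families of functions}\label{sec:prelim}

\subsection{Landscapes}

Let $G$ be an abelian group, whose elements we call positions. The cases $G=\Z$ and $G=\Z_n$ give the spaces $\F_2^\Z$ and $\F_2^n$. For $x\in\F_2^G$ put $(S^\ell x)_i=x_{i+\ell}$. We write $\odot$ for the componentwise product, $\one$ for the all-one vector and $\eps_i$ for the unit vector at position $i$.

\begin{definition}
A \emph{landscape} consists of a finite nonempty set $L\subseteq G\setminus\{0\}$, its support, and bits $a_\ell$ for $\ell\in L$. We identify it with the function $c:\F_2^G\to\F_2^G$ given by
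\[
 c(x)_i=\prod_{\ell\in L}(x_{i+\ell}+a_\ell+1).
\]
Omitting the factor with $\ell=q$ gives the function $c^{(q)}$. If $c(x)_i=1$, then $x$ \emph{matches} at $i$. The positions in $i+L$ are the \emph{neighbors} of $i$, and $i$ \emph{demands} the value $a_\ell$ at $i+\ell$.
\end{definition}

These are the nondegenerate landscapes of \cite{kriepke}. On $\Z$ we write them as strings $a_{-k}\ldots a_m$, with $*$ at the origin and $\mt$ at the other places outside $L$. For $n>k+m$ such a string is also a landscape on $\Z_n$. A landscape on $\Z$ is \emph{right-sided} if $L$ consists of positive integers.

Let $C(u,v)$ be the set of \emph{conflicts} of $u$ and $v$, that is, of common neighbors at which their demands differ. Then $C(u+i,v+i)=C(u,v)+i$. Some vector matches at all positions of a given set if and only if no two of them have a conflict.

\begin{definition}[\cite{kriepke,lyu2}]
Let $q\in L$. The pair $(c,q)$ is \emph{quasi-conserved} if $C(0,\delta)\neq\emptyset$ for all $\delta\in L\setminus\{q\}$. As in \cite{lyu2}, we allow $C(0,q)\ne\emptyset$ as well. The \emph{family of $(c,q)$} is
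\[
 \gamma_0=\id,\qquad \gamma_1=c,\qquad \gamma_{j+1}=c^{(q)}\odot S^q\gamma_j\quad(j\ge1).
\]
\end{definition}

\subsection{The polynomial composition property}

Let $\gamma_0=\id,\gamma_1,\gamma_2,\ldots$ be any functions from $\F_2^I$ to itself, where $I$ is a set. Put $c=\gamma_1$ and $f=\id+c$. For $p=\sum p_jX^j\in\F_2[X]$ let $g_p=\sum p_j\gamma_j$, and let $\mP=1+X\F_2[X]$. Then \eqref{eq:pcp} says that $g_b\circ g_p=g_{bp}$ for all $b\in\F_2[X]$ and $p\in\mP$.

\begin{lemma}\label{lem:one}
The family satisfies \eqref{eq:pcp} if and only if
\begin{equation}\label{eq:valid}
 c\circ g_p=g_{Xp}
\end{equation}
for all $p\in\mP$. In this case $\gamma_j=\sum_{t=0}^j\binom jt f^t$ for all $j$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:valid} is the case $j=1$ of \eqref{eq:pcp}. If it holds throughout $\mP$, then $f\circ g_p=g_{(1+X)p}$. By induction, $f^t\circ g_p=g_{(1+X)^tp}$, and in particular $f^t=g_{(1+X)^t}$. So $g_b\circ g_p=g_{bp}$ for $b=(1+X)^t$. Both sides are linear in $b$, and $X^j=\sum_t\binom jt(1+X)^t$. This proves both claims.
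\end{proof}

\begin{definition}
The \emph{associated family} of a function $f$ is $\gamma_j=\sum_t\binom jtf^t$. We say that $f$ has the polynomial composition property if this family satisfies \eqref{eq:pcp}. By Lemma~\ref{lem:one}, this holds exactly when $\id+f$ is the member $\gamma_1$ of some family satisfying \eqref{eq:pcp}.
\end{definition}

Given a family and a vector $x$, put
\[
 A_x=\{g_p(x):p\in\mP\}=x+\spn\{\gamma_j(x):j\ge1\}.
\]
A position $i$ is \emph{active} for $x$ if $\gamma_j(x)_i=1$ for some $j\ge1$. All vectors in $A_x$ agree with $x$ at the inactive positions. If $\gamma_1$ is a landscape and $x$ matches at $i$, then $i$ is active.

\begin{lemma}\label{lem:sync}
Let the family satisfy \eqref{eq:pcp} and let $c=\gamma_1$ be a landscape. Suppose that $i$ and its neighbor $u=i+\ell$ are active for $x$. Then
\[
 c(y)_i=y_u+a_\ell+1\quad(y\in A_x),\qquad \gamma_{j+1}(x)_i=\gamma_j(x)_u\quad(j\ge1).
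\]
In particular, $x$ matches either at all active neighbors of an active position or at none of them.
\end{lemma}

\begin{proof}
On $\mP$, the function $p\mapsto c(g_p(x))_i=g_{Xp}(x)_i$ is affine and not identically zero. It therefore equals $1$ on an affine subspace of codimension at most one. The function $p\mapsto g_p(x)_u+a_\ell+1$ is affine and nonconstant, so it equals $1$ on a hyperplane. This hyperplane contains the former subspace. Hence the two functions coincide. Comparing their values at $1$ and at $1+X^j$ gives the second formula.
\end{proof}

\section{Traps and forks}\label{sec:main}

Quasi-conservedness compares two copies of a landscape at a time. In finite dimension a whole coset of copies can act together.

\begin{definition}
A coset $K$ of the subgroup $\langle q\rangle\le G$ is a \emph{trap} of $(c,q)$ if
\begin{enumerate}
\item $K\subseteq L$ and $a_\ell\ne a_q$ for all $\ell\in K$, and
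\item some vector $z$ matches at every position of $K$ and has $z_\ell=a_\ell$ for all $\ell\in L\setminus K$.
\end{enumerate}
Condition (b) says that $C(u,v)=\emptyset$ and $C(0,v)\subseteq K$ for all $u,v\in K$.
\end{definition}

\begin{example}\label{ex:trap}
Let $q\ge3$ and $n=2q$, and consider $c(x)_i=(1+x_{i+1})x_{i+q}(1+x_{i+q+1})$ on $\F_2^n$. The pair $(c,q)$ is quasi-conserved, because $q+1\in C(0,1)$ and $1\in C(0,q+1)$. The coset $\{1,q+1\}$ is a trap, with $z=\eps_1+\eps_q+\eps_{q+1}$.

For $q=3$ we have $c=*0\mt10$ and $z=(0,1,0,1,1,0)$. Then $z+c(z)=(0,0,0,1,0,0)$ matches at $0$, although $\gamma_1(z)_0=\gamma_2(z)_0=0$. So $\gamma_1\circ(\gamma_0+\gamma_1)\ne\gamma_1+\gamma_2$.
\end{example}

If the family is not prescribed, a landscape may have several special indices. What must be excluded is that two of them are in use at the same position.

\begin{definition}
Let $c$ be right-sided. A pair $u<v$ of elements of $L$ is a \emph{fork} if one of the following holds.
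\begin{enumerate}[label=(F\arabic*)]
\item $C(0,u)=C(0,v)=C(u,v)=\emptyset$.
\item $C(0,u)=\{v\}$ and $C(0,v)=C(u,v)=\emptyset$.
\item $C(u,v)=\{w\}$ for some $w$, and no other two of $0,u,v,w$ have a conflict.
\end{enumerate}
The set of \emph{special indices} of $c$ is $Q=\{q\in L:C(0,q)=\emptyset\}$. It contains $m=\max L$.
\end{definition}

In (F1) and (F3) we have $u,v\in Q$, and in (F2) we have $v-u,v\in Q$. So a quasi-conserved right-sided landscape, for which $Q=\{m\}$, has no fork.

\begin{example}\label{ex:forks}
\begin{enumerate}
\item Let $c=*010\ldots0$ with $m\ge4$. Then $Q=\{m-1,m\}$. A fork would be either $(m-1,m)$ of type (F1) or (F3), or $(1,m)$ of type (F2). Both are impossible, since $C(0,1)=\{2,3\}$ has two elements. The case $*0100$ appears in \cite[Table A.1]{daemen}.
\item The landscape $*01\mt1$ from the same table has the fork $(2,4)$ of type (F1).
\item Let $c=*011101$. Then $Q=\{4,6\}$ and $C(0,2)=\{3,5\}$. As in (a), there is no fork.
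\end{enumerate}
\end{example}

\subsection{The main results}

\begin{theorem}\label{thm:all}
Let $c$ be a landscape on an abelian group $G$ and let $q\in L$. The following are equivalent:
\begin{enumerate}
\item The family of $(c,q)$ has the polynomial composition property on $\F_2^G$.
\item $(c,q)$ is quasi-conserved and has no trap.
\end{enumerate}
\end{theorem}

A trap is finite, so there is none for $G=\Z$. This is the theorem of \cite{kriepke}. Next let $L\subseteq[-k,m]$ and $n>\max\{2m+k,2k+m\}$. A congruence $v+q\equiv t\pmod n$ with $v,q,t\in L$ is then an equality of integers. So $L$ contains no coset of $\langle q\rangle$, and we obtain the theorem of \cite{lyu2}. Traps are also impossible when $q$ generates $\Z_n$. Thus quasi-conservedness is the exact criterion in every prime dimension.

\begin{theorem}\label{thm:right}
Let $c$ be a right-sided landscape. The following are equivalent:
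\begin{enumerate}
\item $\id+c$ has the polynomial composition property on $\F_2^\Z$.
\item $c$ has no fork.
\end{enumerate}
In this case the associated family satisfies
\begin{equation}\label{eq:rec}
 \gamma_{j+1}=\sum_{q\in Q}c^{(q)}\odot S^q\gamma_j\qquad(j\ge1).
\end{equation}
\end{theorem}

Left-sided landscapes are covered by reflection. For the third theorem, list the irreducible polynomials in $\F_2[X]$ other than $X$ by increasing degree as $\nu_1,\nu_2,\ldots$, and put $\kappa(e)=\deg(\nu_1\cdots\nu_e)$. The first values are $1,3,6,9,13$, and $\kappa(e)=O(e\log e)$.

\begin{theorem}\label{thm:finite}
Let $I$ be a set, let $f:\F_2^I\to\F_2^I$, and let $d,e\ge2$. Assume one of the following:
\begin{enumerate}
\item Every coordinate of $f$ is a linear form plus a function of $d$ linear forms, and $s=d+\lceil\log_2d\rceil+4$.
\item Every coordinate of $f$ is a polynomial of degree at most $e$, and $s=\kappa(e)$.
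\end{enumerate}
Then $f$ has the polynomial composition property if and only if $f$ commutes with every sum of an odd number of the maps $\id,f,\ldots,f^s$.

The conclusion is false with $s=d-1$ in \textup{(a)} and with $s=e-1$ in \textup{(b)}, even for shift-invariant maps on $\F_2^n$.
\end{theorem}

\section{Quasi-conserved landscapes in every dimension}\label{sec:all}

In this section we prove Theorem~\ref{thm:all}. Complementing all bits $a_\ell$ conjugates each $g_p$ with $p\in\mP$ by $x\mapsto x+\one$, and preserves both (a) and (b). So we assume that $a_q=1$. Put
\[
 h=c^{(q)},\qquad L'=L\setminus\{q\},\qquad H=\langle q\rangle,\qquad f=\id+c .
\]
The recursion now also holds for $j=0$, and
\begin{equation}\label{eq:gamma}
 \gamma_j(x)_i=h(x)_i\,h(x)_{i+q}\cdots h(x)_{i+(j-1)q}\,x_{i+jq}.
\end{equation}
Hence $g_{Xp}=h\odot S^qg_p$. By Lemma~\ref{lem:one}, statement (a) is equivalent to
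\begin{equation}\label{eq:E}
 c(y)_i=h(x)_i\,y_{i+q}\qquad\text{for all } x\in\F_2^G,\ y\in A_x,\ i\in G.
\end{equation}

\subsection{The role of traps}

The next lemma is proved in \cite{kriepke,lyu2} in their respective settings. The passage from $v$ to $v+q$ in Lemma~\ref{lem:trap} is taken from \cite{lyu2}, where it ends in a contradiction. In general it can close up, and then it produces a trap.

\begin{lemma}\label{lem:apart}
If $(c,q)$ is quasi-conserved, then no two positions which are active for the same vector differ by an element of $L'$.
\end{lemma}

\begin{proof}
Suppose that $\gamma_s(x)_u=\gamma_t(x)_v=1$ with $s,t\ge1$ and $\pm(v-u)\in L'$, and let $s+t$ be minimal. Take $w\in C(u,v)$. The bit $x_w$ violates one of the two demands, say that of $u$. As $h(x)_u=1$, we have $w=u+q$ and $x_w=0$. Hence $s\ge2$ and $\gamma_{s-1}(x)_w=1$. Moreover $w-v\in L'$, because $u\neq v$. The pair $w,v$ contradicts minimality.
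\end{proof}

\begin{lemma}\label{lem:trap}
Let $(c,q)$ be quasi-conserved. Then \eqref{eq:E} holds if and only if there is no trap.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:E} fails for $x$, $y$ and, after a shift, $i=0$.

We first show that $h(x)_0=0$. Assume that $h(x)_0=1$. If $0$ is active, then no position of $L'$ is active, so $h(y)_0=1$ and \eqref{eq:E} holds. If $0$ is inactive, then $\gamma_j(x)_q=\gamma_{j+1}(x)_0=0$ for all $j\ge0$. Then $y_q=0$, and both sides of \eqref{eq:E} vanish. Thus $h(x)_0=0$, and $y$ matches at $0$.

The set $U$ of active positions in $L'$ is therefore nonempty. Let $v\in U$ and $w\in C(0,v)$. If $w\in v+L'$, then $w$ is inactive by Lemma~\ref{lem:apart}. The bit $x_w=y_w$ would then meet the demands of both $v$ and $0$, which is impossible. So $w=v+q$, and consequently $a_w=0$, $w\in L'$ and $y_w=0$. Since $v$ is active, $\gamma_j(x)_w=1$ for some $j\ge0$. If $j=0$, then $x_w\ne y_w$. In every case $w$ is active.

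We have shown that $U+q\subseteq U$ and that $a_w=0$ on $U+q$. As $U$ is finite, it contains a coset $K$ of $H$, and $a_\ell=0$ on $K$. Let $z$ arise from $y$ by setting the bits on $K$ to $1$. For $v\in K$, the set $v+L'$ contains no active position, so $z$ agrees with $x$ there. Hence $z$ matches at $v$, and $K$ is a trap.

Conversely, let $K$ be a trap with vector $z$. Since $K+q=K$, the vector $z$ equals $1$ on $K$, so $h(z)_0=0$. It does not match at $q$, because $q$ demands $0$ on $K$. Suppose that it matches at some $v\in L'\setminus K$. A conflict $w\in C(0,v)$ must then lie in $K$, and $w-v\in L'$ because $v\notin K$. But $z$ matches at $v$ and at $w$, contrary to quasi-conservedness. So within $L$ the map $f$ flips exactly the bits on $K$. Then $f(z)\in A_z$ matches at $0$, and \eqref{eq:E} fails.
\end{proof}

\subsection{Necessity of quasi-conservedness}

We now assume that \eqref{eq:E} holds and that
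\[
 B=\{\delta\in L':C(0,\delta)=\emptyset\}
\]
is nonempty. Our goal is a contradiction. The first two observations in the next proof also occur in \cite{lyu2}.

\begin{lemma}\label{lem:cosets}
Suppose that $x$ matches at $i$ and $i+\delta$, where $\delta\in L'$. Then $q-\delta\in B$, the group $H$ is finite, and $x$ matches everywhere on $i+H$ and on $i+\delta+H$.
\end{lemma}

\begin{proof}
The bit at $i+\delta$ is flipped, so $f(x)$ does not match at $i$. By \eqref{eq:E}, $f(x)_{i+q}=0$. As $x_{i+q}=1$, the vector $x$ matches at $i+q$.

Let $x'=x+\eps_{i+q}$. It still matches at $i+q$, so $f(x')_{i+q}=1$. Also $h(x')_i=1$. By \eqref{eq:E}, $f(x')$ matches at $i$, and hence $x'$ does not match at $i+\delta$. So $i+q$ is a neighbor of $i+\delta$, which means that $q-\delta\in L'$. Since $x$ matches at both positions, $q-\delta\in B$.

Applying the first paragraph to the positions $i+\delta$ and $i+q$ shows that $x$ matches at $i+\delta+q$. By induction it matches at $i+jq$ and $i+\delta+jq$ for all $j\ge0$. In particular $x_{i+jq}=1$ for all $j\ge1$. The hypothesis involves only finitely many bits of $x$, and the others may be chosen freely. So $H$ is finite.
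\end{proof}

\begin{lemma}\label{lem:B}
We have $a_\delta=1$ for all $\delta\in B$. The set $B\setminus H$ is a union of cosets of $H$ and is closed under negation. Either $L\cap H=\{q\}$, or $H\setminus\{0\}\subseteq L$.
\end{lemma}

\begin{proof}
Let $\delta\in B$. By Lemma~\ref{lem:cosets}, every vector matching at $0$ and $\delta$ equals $1$ on $H\cup(\delta+H)$. Thus $a_\delta=1$. The bit at $0$ is forced although $0\notin L$, so $-\delta\in L$. If $\delta\ne-q$, it follows that $-\delta\in B$, and then $q+\delta\in B$ by Lemma~\ref{lem:cosets}. This proves the second claim.

The same vector matches on $H$, so $L'\cap H\subseteq B$. If this set is nonempty, repeated addition of $q$ gives $-q\in B$. Then $2q\in B$ by Lemma~\ref{lem:cosets}. Adding $q$ again gives all of $2q,3q,\ldots,-q$.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $\delta\in L'$. If $w$ and $w+\delta$ are both active for $x$, then $x_{w+\delta}=1$.
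\end{lemma}

\begin{proof}
As $w$ is active, $h(x)_w=1$, so $x_{w+\delta}=a_\delta$. Let $j\ge1$ be minimal with $\gamma_j(x)_{w+\delta}=1$. Put $y=x$ if $j=1$, and $y=x+\gamma_{j-1}(x)$ otherwise. Then $y_{w+\delta}=a_\delta$, so $y$ matches at $w$ by Lemma~\ref{lem:sync}. By \eqref{eq:valid} it also matches at $w+\delta$. Hence $\delta\in B$ and $a_\delta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Lemma~\ref{lem:trap}, it remains to reach the contradiction. Fix a vector $x$ which matches at $0$ and at some element of $B$. Let $M$ be the set of positions in $L$ at which $x$ matches. Then $L\cap H\subseteq M\subseteq B\cup\{q\}$. We construct $x'$ with $h(x')_0=0$ such that some vector of $A_{x'}$ agrees with $x$ on $L$. This contradicts \eqref{eq:E}.

\emph{Case 1: $L\cap H\ne\{q\}$.} Take $\delta\in L'\cap H$ and put $x'=x+\eps_\delta$. Then $x'_\delta=0$, and $x'$ matches at $\delta$. Suppose that $x'$ matches at another $w\in L$. We have $\delta\ne w+q$ because $x'_\delta=0$, and $\delta\notin w+L'$ by Lemma~\ref{lem:zero}. So $\delta$ is not a neighbor of $w$, and hence $w\in M$. But then $w\in H$ or $w\in B\setminus H$, and in both cases Lemma~\ref{lem:B} gives $\delta-w\in L$. So there is no such $w$, and $f(x')$ agrees with $x$ on $L$.

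\emph{Case 2: $L\cap H=\{q\}$.} Now $B=-B=B+H$, and $M\setminus\{q\}$ is a nonempty union of cosets of $H$. Choose a maximal union $Y$ of these cosets in which no two positions differ by an element of $B$. It is nonempty, since $B\cap H=\emptyset$. We have
\begin{equation}\label{eq:dom}
 \text{for every } w\in M\setminus Y, \text{ the set } w+B \text{ contains a coset from } Y.
\end{equation}
For $w=q$ this holds because $Y\subseteq B=q+B$. For the other $w$ it follows from maximality.

The vector $x$ equals $1$ on $Y$. Let $x'$ arise from $x$ by changing all but one bit in each coset of $Y$ to $0$, and let $Z$ be the set of changed positions. Since $|H|\ge2$, the set $Z$ meets every coset of $Y$. In particular $h(x')_0=0$.

Two positions of $Y$ cannot differ by an element of $L'$, as that element would lie in $B$. So $h(x')$ equals $1$ on $Y$. By \eqref{eq:gamma}, all positions of $Y$ are active for $x'$, and the vector
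\[
 y=\sum_{j=0}^{|H|-1}\gamma_j(x')\in A_{x'}
\]
equals $1$ on $Y$. It suffices to show that no $w\in L\setminus Y$ is active for $x'$.

Suppose that $\gamma_j(x')_w=1$ with $j\ge1$. Then each $w'=w+tq$ with $0\le t<j$ is active for $x'$. By Lemma~\ref{lem:zero}, $w'+L'$ does not meet $Z$, so $h(x)_{w'}=h(x')_{w'}=1$. Moreover $x_{w+jq}=1$, because $x'$ arose by changing ones to zeros. Thus $\gamma_j(x)_w=1$, and $w$ is active for $x$. As $x$ matches at $0$ and $q$, Lemma~\ref{lem:sync} gives $w\in M$. By \eqref{eq:dom}, the set $w+L'$ meets $Z$, which we have just excluded.
\end{proof}

\begin{remark}\label{rem:single}
Lemma~\ref{lem:cosets} uses only the identity $c\circ(\id+c)=c+c^{(q)}\odot S^qc$. So on $\F_2^\Z$ this identity alone implies quasi-conservedness, as asked in \cite{kriepke}. The necessity proof in \cite{lyu2} also starts from this identity. Example~\ref{ex:2r} shows that it is not enough in small dimensions.
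\end{remark}

\section{Right-sided landscapes}\label{sec:right}

We now prove Theorem~\ref{thm:right}. Throughout, $L\subseteq\{1,\ldots,m\}$, $m\in L$ and $f=\id+c$. Every conflict of two positions lies to the right of both.

\subsection{Landscapes without forks}

Call a finite set $W\subseteq\Z$ \emph{closed} if $C(u,v)\subseteq W$ for all $u,v\in W$.

\begin{lemma}\label{lem:closed}
If $c$ has no fork, then no member of a closed set $W$ has two neighbors in $W$.
\end{lemma}

\begin{proof}
Otherwise, translate $W$ so that the largest such member is $0$. Let $u<v$ be its two largest neighbors in $W$. Then $C(0,u)\subseteq\{v\}$, and $0$ has no conflict with any member of $W$ that is at least $v$. Since $v$ has at most one neighbor in $W$, we have $|C(u,v)|\le1$.

If $C(u,v)=\emptyset$, then (F1) or (F2) holds. If $C(u,v)=\{w\}$, then $w>v$ is the only neighbor in $W$ of both $u$ and $v$. Hence $C(0,u)=C(u,w)=C(v,w)=\emptyset$, and (F3) holds.
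\end{proof}

Fix $x\in\F_2^\Z$. Put $D_0=\emptyset$, and let $D_{t+1}$ be the set of positions all of whose demands outside $D_t$ are met by $x$. These sets increase with $t$. Let $D$ be their union.

\begin{lemma}\label{lem:suff}
Suppose that $c$ has no fork. Then each member of $D$ has at most one neighbor in $D$. The family defined by $\gamma_0=\id$, $\gamma_1=c$ and \eqref{eq:rec} satisfies \eqref{eq:pcp}, and $\gamma_j(x)$ vanishes outside $D$ for $j\ge1$.
\end{lemma}

\begin{proof}
Start with a finite subset of $D$, and repeatedly add the positions at which $x$ violates a demand of a member. A member of $D_{t+1}$ only contributes positions of $D_t$, so we obtain a finite subset of $D$. It is closed, since at every conflict $x$ violates one of the two demands. The first claim now follows from Lemma~\ref{lem:closed}.

Let $V_D$ be the space of vectors which vanish outside $D$. If $i\notin D$, then $x$ violates a demand of $i$ outside $D$, so the $i$-th coordinate of $c$ vanishes on $x+V_D$. If $i\in D$, then at most one of its factors is nonconstant on $x+V_D$. Thus $c$ is an affine map from $x+V_D$ to $V_D$. Reading off its linear part from the unit vectors gives
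\begin{equation}\label{eq:affine}
 c(x+v)_i=c(x)_i+\sum_{\ell\in L}c^{(\ell)}(x)_i\,v_{i+\ell}\qquad(v\in V_D).
\end{equation}
If the term with index $\ell$ is nonzero, then $i+\ell\in D$ and hence $i\in D$. A conflict of $i$ and $i+\ell$ would be a second neighbor of $i$ in $D$. So $\ell\in Q$, and the sum may be restricted to $Q$.

By induction, $\gamma_j(x)\in V_D$ for all $j\ge1$. Taking $v=\sum_{j\ge1}p_j\gamma_j(x)$ in \eqref{eq:affine} gives \eqref{eq:valid} at $x$. Lemma~\ref{lem:one} finishes the proof.
\end{proof}

This proves that (b) implies (a), together with \eqref{eq:rec}.

\subsection{Forks are obstructions}

Assume that $f$ has the polynomial composition property, and use its associated family. Suppose that $x_t\ne a_m$ for all large $t$. Then $f$ does not change these bits, so all large positions are inactive. For an active position $i$, define its \emph{height}
\[
 \eta(i)=\max\{j:\gamma_j(x)_i=1\}.
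\]
If $i$ has no active neighbor, then the $i$-th coordinate of $c$ is constant on $A_x$, and $\eta(i)=1$ by \eqref{eq:valid}. Otherwise Lemma~\ref{lem:sync} gives
\begin{equation}\label{eq:height}
 \eta(i)=\eta(u)+1\qquad\text{for every active neighbor } u \text{ of } i.
\end{equation}
By downward induction, all heights are finite.

Let $x^*$ be the $m$-periodic vector which matches at $0$ and equals $a_m+1$ outside $L+m\Z$.

\begin{lemma}\label{lem:star}
The vector $x^*$ matches only at multiples of $m$.
\end{lemma}

\begin{proof}
Suppose that it matches at $r$ with $0<r<m$. Let $T=\{t:x^*_t=a_m\}$. Every $t\in T$ is congruent modulo $m$ to some $\ell\in L$ with $a_\ell=a_m$. Hence $T+r\subseteq T$, and so $T+r=T$ by periodicity. Thus $x^*$ has period $r$ and matches at all multiples of $r$. As $0\in T$, we get $r\in T$ and therefore $r\in L$.

Change all bits beyond $rm+m$ to $a_m+1$. The resulting vector matches at $0,r,2r,\ldots,mr$ and at $0,m,2m,\ldots,rm$. By \eqref{eq:height}, the difference $\eta(0)-\eta(rm)$ equals both $m$ and $r$, a contradiction.
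\end{proof}

\begin{lemma}\label{lem:F1}
There is no fork of type \textup{(F1)}.
\end{lemma}

\begin{proof}
Let $(u,v)$ be such a fork. Matching at $0,u,v$ involves no bit beyond $v+m$. Put $N=2m$ and $v_j=v+jm$. Choose $x$ which matches at $0,u,v$, has $x_t=x^*_{t-v}$ for $v_1<t\le v_{N+1}$, and equals $a_m+1$ beyond $v_{N+1}$. Then $x$ matches at $v_0,\ldots,v_N$. By Lemma~\ref{lem:star}, it matches at no other position in $[v_1,v_N]$.

Write $i\sim i'$ if $\gamma_t(x)_i=\gamma_t(x)_{i'}$ for all $t\ge1$. Put $u_0=u$, so that $u_0\sim v_0$ by Lemma~\ref{lem:sync}. Suppose that $u_j\sim v_j$ with $j<N$. Then $\eta(u_j)=\eta(v_j)\ge2$, so $u_j$ has an active neighbor $u_{j+1}$. Lemma~\ref{lem:sync} gives $u_{j+1}\sim v_{j+1}$.

In the end $u_N\sim v_N$, so $x$ matches at $u_N$. Furthermore
\[
 v_1<u+N\le u_N\le u+Nm<v_N .
\]
Hence $u_N=v_j$ for some $j<N$. This is impossible, since $\eta(v_j)>\eta(v_N)=\eta(u_N)$.
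\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:right}]
It remains to exclude forks $(u,v)$ of types (F2) and (F3). For (F2) put $(i,i',w)=(u,v,v)$. For (F3) put $(i,i')=(v,u)$ and let $w$ be as in the definition. In both cases some vector $x$ matches at $0$, $i'$ and $w$, and meets all demands of $i$ except the one at $w$.

By Lemma~\ref{lem:sync}, the position $i$ is inactive. So $f(x)$ does not match at $i$, because $c\circ f=\gamma_1+\gamma_2$. As $f$ corrects the bit at $w$, the vector $x$ must match at another neighbor $t\ne w$ of $i$.

The vector $x+\eps_w$ matches at $i$ and $w$. If $w$ is not a neighbor of $t$, then it also matches at $t$, which contradicts Lemma~\ref{lem:F1}. So $w$ is a neighbor of $t$. Then $C(i,t)=\{w\}$ and $C(i,w)=C(t,w)=\emptyset$. In other words, $(t-i,w-i)$ is a fork of type (F2).

If we start from a fork of type (F2), the larger entry decreases from $v$ to $v-u$. Hence there is no fork of type (F2), and then there is none of type (F3) either.
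\end{proof}

The new families give shift-invariant permutations. As usual, we identify $\F_2^n$ with the $n$-periodic vectors in $\F_2^\Z$.

\begin{corollary}
Let $c$ have support $\{1,\ldots,m\}$ and no fork. If $n$ is not a sum of elements of $Q$, with repetitions allowed, then every $g_p$ with $p\in\mP$ is a permutation of $\F_2^n$. In particular, $\id+{*}011101$ permutes $\F_2^n$ for all odd $n$.
\end{corollary}

\begin{proof}
Suppose that $x$ is $n$-periodic and $\gamma_{n+1}(x)_i=1$. By \eqref{eq:rec} and Lemma~\ref{lem:suff}, the set $D$ contains positions $i=i_0<i_1<\cdots<i_n$ whose successive differences lie in $Q$. A member of $D$ strictly between $i_j$ and $i_{j+1}$ would be a second neighbor of $i_j$. As $D$ is $n$-periodic, $i+n$ is one of the $i_j$, contrary to the assumption on $n$.

So $\gamma_j=0$ on $\F_2^n$ for all $j>n$. The inverse of $p$ modulo $X^{n+1}$ then gives the inverse of $g_p$. For the last claim see Example~\ref{ex:forks}(c).
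\end{proof}

\section{Arbitrary functions}\label{sec:finite}

In this section we prove Theorem~\ref{thm:finite}. Let $f$ be any function, let $c=\id+f$, and use the associated family. Call $p\in\mP$ \emph{valid} if \eqref{eq:valid} holds. By Lemma~\ref{lem:one}, the question is whether all $p\in\mP$ are valid.

\begin{lemma}\label{lem:mult}
A polynomial $p\in\mP$ is valid if and only if $g_p$ commutes with $f$. The polynomials $1$ and $1+X$ are valid, and so is every product of valid polynomials.
\end{lemma}

\begin{proof}
By the definition of the associated family, $g_{(1+X)^t}=f^t$. By linearity, $g_b\circ f=g_{(1+X)b}$ for all $b\in\F_2[X]$. Since $f\circ g_p=g_p+c\circ g_p$, the first claim follows. It shows that $1$ and $1+X$ are valid.

If $p$ is valid, then $f^t\circ g_p=g_p\circ f^t=g_{(1+X)^tp}$. By linearity, $g_b\circ g_p=g_{bp}$ for all $b$. If $b$ is valid too, this map commutes with $f$.
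\end{proof}

The maps $g_p$ with $p\in\mP$ and $\deg p\le s$ are exactly the sums of an odd number of the maps $\id,f,\ldots,f^s$. So the condition in Theorem~\ref{thm:finite} says that all $p\in\mP$ of degree at most $s$ are valid, and it is certainly necessary. For sufficiency we consider, for a vector $x$ and a coordinate $i$, the function
\[
 \Psi(p)=c(g_p(x))_i+g_{Xp}(x)_i\qquad(p\in\mP).
\]
A polynomial is valid if and only if all these functions vanish at it.

\subsection{Upper bounds}

The following lemma says that products of polynomials of small degree meet every affine subspace of $\mP$ of small codimension. Its proof rests on the fact that a subspace of small codimension is transversal to most spaces of multiples of an irreducible polynomial. This is in the spirit of the subspace designs of Guruswami and Kopparty \cite{gk}.

\begin{lemma}\label{lem:smooth}
Let $d\ge2$ and $s=d+\lceil\log_2d\rceil+4$, and let $\Lambda:\F_2[X]\to\F_2^{d+1}$ be linear. For every $p\in\mP$ there is a product $p'$ of polynomials in $\mP$ of degree at most $s$ with $\Lambda(p')=\Lambda(p)$.
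\end{lemma}

\begin{proof}
Fewer than $2^{s/2+1}\le2^{s-1}$ elements of $\F_{2^s}$ lie in proper subfields, and $s\le4d$. So the number of irreducible polynomials of degree $s$ is at least $2^{s-1}/s\ge2^{d+1}$. They all lie in $\mP$.

Let $R_N$ be the space of polynomials of degree less than $N$, and put $U=\Lambda(X\F_2[X])$. Consider pairs $(b,N)$ such that $b$ is a product of irreducible polynomials of degree $s$, the number $N$ is a positive multiple of $s$, and
\[
 \Lambda(XbR_N)=U .
\]
Such a pair exists with $b=1$ and $N$ large. Suppose that $N\ge2s$. For distinct irreducible $\mu,\mu'$ of degree $s$, the spaces $\mu R_{N-s}$ and $\mu'R_{N-s}$ intersect in $\mu\mu'R_{N-2s}$. Counting dimensions shows that their sum is $R_N$. Hence each nonzero linear form on $U$ vanishes on $\Lambda(Xb\mu R_{N-s})$ for at most one $\mu$. There are fewer than $2^{d+1}$ such forms. So $(b\mu,N-s)$ is again such a pair for some $\mu$.

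Repeating this step, we arrive at a pair $(b,s)$. As $p+b\in X\F_2[X]$, there is $r\in R_s$ with $\Lambda(p+b)=\Lambda(Xbr)$. Take $p'=b(1+Xr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite} under assumption \textup{(a)}]
Write $c(y)_i=\lambda(y)+\phi(\pi(y))$, where $\lambda$ is a linear form and $\pi$ is a linear map to $\F_2^d$. Then $\Psi(p)$ depends only on
\[
 \Lambda(p)=\big(\pi(g_p(x)),\ \lambda(g_p(x))+g_{Xp}(x)_i\big)\in\F_2^{d+1},
\]
which is linear in $p$. The polynomial $p'$ from Lemma~\ref{lem:smooth} is valid by Lemma~\ref{lem:mult}. Hence $\Psi(p)=\Psi(p')=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite} under assumption \textup{(b)}]
Suppose that $p\in\mP$ is not valid and has minimal degree $N$, so that $N>s=\kappa(e)$. By the Chinese Remainder Theorem there are polynomials $w_1,\ldots,w_e$ of degree at most $s$ with
\[
 w_j\equiv p\pmod{\nu_j},\qquad w_j\equiv0\pmod{X\textstyle\prod_{t\ne j}\nu_t}.
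\]
Put $w_0=X^{N-s}\nu_1\cdots\nu_e$. For $J\subseteq\{0,\ldots,e\}$ let $p_J=p+\sum_{j\in J}w_j\in\mP$.

If $0\in J$, then $\deg p_J<N$. If $J$ is nonempty and $0\notin J$, then $p_J$ has degree $N$ and is divisible by some $\nu_j$. It is then a product of two members of $\mP$ of smaller degree. So $p_J$ is valid for all $J\ne\emptyset$.

Each $\Psi$ has degree at most $e$ in the coefficients of its argument. A Boolean function of degree at most $e$ in $e+1$ variables has even weight. Hence $\sum_J\Psi(p_J)=0$, and so $\Psi(p)=0$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:quadratic}
A map $f$ of algebraic degree at most two has the polynomial composition property if and only if it commutes with $\id+f+f^2$ and with $\id+f+f^3$.
\end{corollary}

\begin{proof}
These maps are $g_{1+X+X^2}$ and $g_{1+X^2+X^3}$. If both commute with $f$, then Lemma~\ref{lem:mult} shows that all $p\in\mP$ of degree at most $3$ are valid, except possibly $1+X+X^3$. Each $\Psi$ sums to zero over these eight polynomials, so the last one is valid as well. Now use $\kappa(2)=3$.
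\end{proof}

\begin{corollary}
Let $f$ be a binary cellular automaton whose local rule depends on at most $d$ of the bits $x_{-k},\ldots,x_m$, where $d\ge2$. Put $s=d+\lceil\log_2d\rceil+4$ and let $n>(s+1)(k+m)$. Then $f$ has the polynomial composition property on $\F_2^\Z$ if and only if it has it on $\F_2^n$. In particular, the property is decidable.
\end{corollary}

\begin{proof}
For $\deg p\le s$, the coordinate at $0$ of both sides of \eqref{eq:valid} depends only on the bits in $[-(s+1)k,(s+1)m]$. These positions are distinct modulo $n$. So $p$ is valid on one space exactly when it is valid on the other. Theorem~\ref{thm:finite} applies to both spaces.
\end{proof}

\subsection{Lower bounds}

The following example proves the last statement of Theorem~\ref{thm:finite}.

\begin{example}
Let $d\ge2$ and $n=2^d-1$, and let $\alpha$ be a primitive element of $\F_{2^d}$. Define $\pi:\F_2^n\to\F_{2^d}$ by $\pi(x)=\sum_jx_j\alpha^{-j}$. Then $\pi(Sx)=\alpha\pi(x)$ and $\pi(\one)=0$. Put
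\[
 c(x)=\begin{cases}Sx+\one,&\pi(x)=0,\\ Sx,&\pi(x)\ne0.\end{cases}
\]
The map $f=\id+c$ is shift-invariant. It satisfies assumption (a), and also assumption (b) with $e=d$. Moreover $\pi(f(x))=(1+\alpha)\pi(x)$.

On $\ker\pi$ the map $f$ is an affine self-map, so \eqref{eq:valid} holds there for all $p\in\mP$. If $\pi(x)\ne0$, then $f^t(x)=(\id+S)^tx$ for all $t$, and hence $g_p(x)=p(S)x$. So \eqref{eq:valid} holds at $x$ if and only if $p(\alpha)\ne0$. Thus all $p\in\mP$ of degree less than $d$ are valid, but the minimal polynomial of $\alpha$ is not.
\end{example}

Even for landscapes, no fixed finite set of identities suffices in all dimensions.

\begin{example}\label{ex:2r}
Let $r$ be an odd prime and $n=2r$. Let $L$ consist of $2$ and all odd residues, with every $a_\ell=1$. Split $x$ into its even and odd parts $E,O\in\F_2^r$, and let $T$ be the cyclic shift on $\F_2^r$.

If neither part is $\one$, then $x$ is fixed. If both are $\one$, then $\gamma_j(x)=\one$ for all $j$. In these cases \eqref{eq:valid} holds at $x$ for all $p$. By symmetry, the remaining case is $O=\one\ne E$. Here $f(x)=(E+TE,\one)$, and $E+TE\neq\one$ because its weight is even. So $g_p(x)=(p(T)E,\one)$, and \eqref{eq:valid} holds at $x$ if and only if $p(T)E\ne\one$.

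If $p$ is coprime to $X^r+1$, then $p(T)$ is invertible and fixes $\one$, so $p$ is valid. All irreducible factors of $X^r+1$ other than $1+X$ have degree $\ord_r(2)$, see \cite{ln}. By Lemma~\ref{lem:mult}, every $p\in\mP$ of degree less than $\ord_r(2)$ is valid. On the other hand, taking $E$ of weight one shows that $1+X+\cdots+X^{r-1}$ is not valid. We always have $\ord_r(2)>\log_2r$, and $\ord_r(2)=|L|-2$ when $2$ is a primitive root modulo $r$.

The same three cases show that the associated family is the family of $(c,2)$. So the identity from Remark~\ref{rem:single} holds, although $(c,2)$ is not quasi-conserved.
\end{example}

Two questions are left open by our results.

\begin{problem}
The least admissible $s$ in Theorem~\ref{thm:finite}(a) lies between $d$ and $d+\lceil\log_2d\rceil+4$. Determine it exactly. Can $\kappa(e)$ in (b) be replaced by a linear function of $e$?
\end{problem}

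\begin{problem}
Describe by forbidden configurations the two-sided landscapes $c$ for which $\id+c$ has the polynomial composition property.
\end{problem}

\end{document}
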